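\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Res}{Res}

\title{Algebraic potentials with ladder operators of arbitrary order: Laguerre Wronskians, dressing chains and superintegrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The one-dimensional Hamiltonians that have an algebraic potential and a differential ladder operator of any order are completely classified. With no assumption on its growth, symmetry or singularities, such a potential is proved to be rational and to derive from the radial oscillator through a Wronskian of Laguerre polynomials. All its ladder operators and the corresponding polynomial Heisenberg algebras are determined. As a consequence, the algebraic solutions of the dressing chains of any period and nonzero shift are found, together with the parameter values for which they exist. For even period, this proves a conjecture of G\'omez-Ullate, Grandati and Milson. The two-dimensional superintegrable systems with a rational potential separating in Cartesian coordinates are also classified, whatever the order of the additional integral of motion.
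\end{abstract}

\newpage
\section{Introduction}

Higher-order ladder operators are among the main algebraic tools for studying anharmonic potentials. They shift the energy by a fixed amount, as the oscillator creation and annihilation operators do, and together with the Hamiltonian they generate a polynomial Heisenberg algebra (PHA) \cite{fh,carballo}.

Many explicit examples come from supersymmetric quantum mechanics (SUSYQM) and are tied to exceptional orthogonal polynomials (EOP). In \cite{mq12}, Marquette and Quesne constructed the two-step rational extensions of the harmonic oscillator associated with the type III Hermite $X_{m_1,m_2}$ EOP. For these potentials they found ladder operators of order $m_2-m_1+2$, which connect the two added states.

That construction was subsequently extended to any number of steps and to the radial oscillator \cite{mq14,cp,cip}. The exceptional Hermite polynomials were described in general in \cite{ggm14}, and the ladder operators of the corresponding potentials were classified by means of Maya diagrams in \cite{ggmm}.

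In all those works the potential is given in advance. The converse problem, which is to find the potentials that admit a ladder operator, leads to the periodic dressing chain of Veselov and Shabat \cite{vs,adler-chain} or, equivalently, to the higher Painlev\'e systems of Noumi and Yamada \cite{ny}. The period of the chain is the order of the ladder operator, periods three and four corresponding to the Painlev\'e IV and V equations. Since the general solution is transcendental, one asks for the rational or algebraic ones.

For odd period, Veselov showed that rational solutions give potentials with trivial monodromy \cite{veselov}. Combining this with a theorem of Oblomkov \cite{oblomkov}, G\'omez-Ullate, Grandati and Milson classified these solutions in terms of Hermite Wronskians \cite{ggm20}. They also conjectured that Laguerre Wronskians give all the rational solutions of even period, for which the monodromy need not be trivial. Complete results are available for period four \cite{klm,watanabe} and for the rational solutions of period six \cite{matsuda}. For general even period, families of solutions were constructed in \cite{gglm,aglz}, without a proof of completeness.

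Very recently, Masoero and Ruzza studied oscillator extensions whose monodromy is trivial except at the origin \cite{mr}, and Zhou proved their conjecture that the even ones are given by Laguerre Wronskians or their limits \cite{zhou}. These works start from quadratic growth, evenness and the monodromy condition as hypotheses. Evenness cannot be omitted there \cite{mr}.

Here we solve the converse problem for every order, and for algebraic rather than only rational potentials. Our main result is that \emph{an algebraic potential admits a ladder operator if and only if, up to an affine change of variable, it is a Darboux--Crum transform of the radial oscillator with Laguerre seed functions}. The principal new step is to deduce rationality and the required growth, symmetry and monodromy properties from the mere existence of a ladder operator. We then obtain all the ladder operators of these potentials, a proof of the conjecture of \cite{ggm20}, and a criterion on the parameters of a dressing chain for an algebraic solution to exist.

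The method also applies to superintegrable systems separating in Cartesian coordinates, whose study was proposed in \cite{mq12} as a use of the new ladder operators. Such systems have been classified for low orders of the additional integral \cite{gravel,msw17}, while for arbitrary order some structural results and infinite families are known \cite{msw19,elw,mp}. We determine all those with a rational potential.

Section 2 recalls the rational extensions of the radial oscillator. The classification is carried out in section 3 and the ladder operators are determined in section 4. Section 5 deals with dressing chains and superintegrable systems, and section 6 discusses the scope of the results. Two lemmas are proved in the appendices.

\section{Radial oscillator rational extensions in SUSYQM}

We write $\partial=d/dx$ and $\N=\{0,1,2,\ldots\}$. All parameters are complex unless otherwise stated. Potentials and coefficients of differential operators are only assumed to be holomorphic in some disc. A potential is \emph{algebraic} if it satisfies a nontrivial polynomial equation with coefficients in $\C[x]$. A dagger denotes formal transposition, $\partial^\dagger=-\partial$, which is the formal adjoint when the coefficients are real.

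A \emph{ladder operator of step} $\Delta\neq0$ for $H=-\partial^2+V(x)$ is a nonzero differential operator $c$ such that
\begin{equation}
  cH=(H+\Delta)c. \label{ladder}
\end{equation}
The existence of such an operator is preserved by \emph{affine changes}, by which we mean a substitution $x\to x_0+\lambda x$ followed by multiplication of $H$, and of all energies, by $\lambda^2\neq0$.

Two Hamiltonians $H$ and $\tilde H$ with rational potentials will be called \emph{rational partners} if $\cA H=\tilde H\cA$ for some nonzero differential operator $\cA$ with rational coefficients. Transposition and composition show that this is an equivalence relation. The leading coefficient of an intertwiner $\cA$ is always constant. The basic example is a first-order step
\begin{equation}
  H=A^\dagger A+E_0,\qquad \tilde H=AA^\dagger+E_0=H+2W',\qquad A=\partial+W, \label{step}
\end{equation}
with a rational superpotential $W$.

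More generally, let $\phi_1,\ldots,\phi_r$ be eigenfunctions of $H$ with distinct energies and rational logarithmic derivatives. By Crum's theorem \cite{crum}, a rational partner and an intertwiner are given by
\begin{equation}
  \tilde V=V-2\bigl(\log\cW(\phi_1,\ldots,\phi_r)\bigr)'',\qquad
  \cA\psi=\frac{\cW(\phi_1,\ldots,\phi_r,\psi)}{\cW(\phi_1,\ldots,\phi_r)}, \label{crum}
\end{equation}
where $\cW$ is the Wronskian.

We shall apply this to the radial oscillator
\begin{equation}
  H_{\alpha,\kappa}=-\partial^2+x^2+\frac{\alpha^2-\frac14}{x^2}+\kappa,
\end{equation}
which includes the harmonic oscillator for $\alpha=\pm\frac12$. It can equally be labelled by the unordered pair $e_\pm=\kappa+2\pm2\alpha$. For $n\in\N$, it has the eigenfunctions
\begin{equation}
\begin{aligned}
  \phi_n^-&=x^{\alpha+\frac12}e^{-\frac12x^2}L_n^{(\alpha)}(x^2) &&\text{of energy } e_++4n,\\
  \phi_n^+&=x^{\alpha+\frac12}e^{\frac12x^2}L_n^{(\alpha)}(-x^2) &&\text{of energy } e_--4-4n,
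\end{aligned} \label{seeds}
\end{equation}
where $L_n^{(\alpha)}$ is a Laguerre polynomial. Let $I,J\subset\N$ be finite, possibly empty, sets such that the energies of $\phi^-_i$ ($i\in I$) and $\phi^+_j$ ($j\in J$) are all distinct. Denoting the Wronskian of these functions by $\cW_{I,J}$, we get the rational potentials
\begin{equation}
  V(x)=x^2+\frac{\alpha^2-\frac14}{x^2}+\kappa-2\bigl(\log\cW_{I,J}\bigr)'', \label{family}
\end{equation}
which are familiar from the theory of Laguerre EOP \cite{duran,bk}.

The operator $c_{\rm osc}=(\partial+x)^2-(\alpha^2-\frac14)/x^2$ is a ladder operator of step 4 for $H_{\alpha,\kappa}$. Every rational partner of $H_{\alpha,\kappa}$, and in particular every potential (\ref{family}), therefore has the ladder operator $\cA c_{\rm osc}\cA^\dagger$ \cite{fh}.

\section{Algebraic potentials with ladder operators}

We now prove that the family (\ref{family}) is exhaustive. The ladder relation is first reduced to a scalar equation. This equation controls the singularities of $V$, and these in turn allow us to build an intertwiner with an oscillator.

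\subsection{Determining equation}

Let $H_0=-\partial^2+V_0$. By repeated division, any differential operator can be written uniquely as $X=\sum_j(a^{(j)}+b^{(j)}\partial)H_0^j$. Its \emph{symbol} relative to $H_0$ is the pair of polynomials in $E$
\[
  a(x,E)=\sum_ja^{(j)}(x)E^j,\qquad b(x,E)=\sum_jb^{(j)}(x)E^j.
\]
Thus $X\psi=a\psi+b\psi'$ whenever $H_0\psi=E\psi$. If $H=H_0+U$, the symbol of $XH_0-HX$ is
\begin{equation}
  \bigl(a''+2(V_0-E)b'+V_0'b-Ua,\ \ 2a'+b''-Ub\bigr). \label{symbol}
\end{equation}

With $H_0=H$, relation (\ref{ladder}) becomes
\begin{equation}
  a''+2(V-E)b'+V'b=\Delta a,\qquad 2a'+b''=\Delta b. \label{system}
\end{equation}
Here $b\neq0$, because $b=0$ would imply $a=0$. We differentiate the first equation, eliminate $a'$ with the second one and set $\epsilon=E-\Delta/2$. The result is
\begin{equation}
  \cL_Vb\equiv\bigl(b'''+4\epsilon b'-\cP_Vb\bigr)'+\Delta^2b=0,\qquad \cP_Vb\equiv4Vb'+2V'b. \label{master}
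\end{equation}
We say that $V$ is \emph{of type} $\Delta$ if (\ref{master}) has a nonzero solution that is polynomial in $\epsilon$.

We allow $\Delta=0$ in this definition, because
\begin{equation}
  K\notin\C[H]\ \text{ and }\ [[K,H],H]=0\quad\Longrightarrow\quad V\text{ is of type }0. \label{typezero}
\end{equation}
To see this, replace $K$ by $[K,H]$ if the latter is not in $\C[H]$. We may then assume that $[K,H]=P(H)$ for a polynomial $P$, possibly zero. The symbol of $K$ satisfies (\ref{system}) with right-hand sides $P(E)$ and $0$. Since $K\notin\C[H]$, we have $b\ne0$, and the same elimination gives (\ref{master}) with $\Delta=0$. Conditions such as (\ref{typezero}) go back to the bispectral problem \cite{dg}.

Let now $V$ be algebraic and of type $\Delta$, and let $\Sigma$ be its compact Riemann surface. Choose a nonzero solution $b=\sum_{j=0}^nb_j(x)\epsilon^{n-j}$ of smallest degree $n$. Its coefficients satisfy
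\begin{equation}
  b_0''=0,\qquad 4b_{j+1}''=-\bigl(b_j'''-\cP_Vb_j\bigr)'-\Delta^2b_j.
\end{equation}
Hence $b_0$ is a nonzero polynomial of degree at most one, and the other $b_j$ are obtained by quadratures. They can be continued along all paths in $\Sigma$ that avoid a certain finite set. Near a point of that set, with local parameter $t$, they are polynomials in $\log t$ with meromorphic coefficients. Continuation along a closed path of $\Sigma$ leaves $b_0$ unchanged, so it changes $b$ by a solution of degree less than $n$, which must vanish. It follows that \emph{all the $b_j$ are meromorphic on $\Sigma$}.

\subsection{Singularities of the potential}

A point $\xi$ is said to be \emph{apparent} if, for some $m\in\N$,
\begin{equation}
  V=\frac{m(m+1)}{(x-\xi)^2}+\sum_{j\geq0}v_j(x-\xi)^j,\qquad v_1=v_3=\cdots=v_{2m-1}=0. \label{apparent}
\end{equation}
Regular points correspond to $m=0$. This is the condition of Duistermaat and Gr\"unbaum for trivial monodromy at all energies \cite{dg}. The following properties, on which the whole classification rests, are proved in appendix A.

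\begin{lemma}\label{local}
Let $V$ be an algebraic potential of type $\Delta$, and let $b$ be as above.
\begin{enumerate}
\item[(i)] At each point of $\Sigma$ over $x=\infty$, one has $V=\omega^2x^2+o(x^2)$ and $\Delta^2=4k^2\omega^2$ for some $\omega\in\C$ and some integer $k\geq1$. If $\Delta\neq0$, the expansion of $V$ contains only integer powers of $x$.
\item[(ii)] At each point of $\Sigma$ over a finite $\xi$ with $b_0(\xi)\neq0$, the expansion of $V$ has the form (\ref{apparent}).
\item[(iii)] If $V$ is rational and $b_0(\xi)=0$, then $V$ has at most a double pole at $\xi$, and either $\xi$ is apparent or $V(\xi+x)=V(\xi-x)$.
\end{enumerate}
\end{lemma}

Suppose that $\Delta\neq0$. Since $b_0$ has at most one zero, (i) and (ii) show that the covering of the Riemann sphere by $\Sigma$ is branched over at most one point. A sphere with one point removed is simply connected, so the covering has a single sheet. Thus \emph{an algebraic potential with a ladder operator is rational}.

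For a rational potential of any type $\Delta$, zero or not, the polynomial part has degree at most two and only two cases remain:
\begin{enumerate}
\item[(I)] all the poles are apparent;
\item[(II)] exactly one pole is not apparent, this pole is double, and $V$ is even about it.
\end{enumerate}

\subsection{Intertwining with an oscillator}

For potentials of quadratic growth, cases I and II are those treated by Oblomkov \cite{oblomkov} and Zhou \cite{zhou}, respectively. We give a short direct argument that covers both cases, as well as $\omega=0$. It relies on invariant spaces of Laurent series, an idea due to Chalykh \cite{chalykh} and also used in those papers.

In case I, let $V_0$ be the polynomial part of $V$. In case II, place the exceptional pole at the origin and let $V_0$ be the polynomial part plus the principal part $g/x^2$. In both cases,
\[
  U=V-V_0=\sum_\xi\frac{m_\xi(m_\xi+1)}{(x-\xi)^2},
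\]
where $\xi$ runs over the apparent poles. Put $q=\prod_\xi(x-\xi)^{m_\xi}$ and $\mu=\deg q$. In case II, both $U$ and $q$ are even.

With $t=x-\xi$ and $m=m_\xi$, consider the space of convergent Laurent series
\begin{equation}
  \cQ_\xi=t^{-m}\C\{t^2\}+t^{m+1}\C\{t^2\},\qquad t^m\C\{t\}\subset\cQ_\xi\subset t^{-m}\C\{t\}.
\end{equation}
The part of $H$ that is even in $t$ preserves each of the two summands, since $-m$ and $m+1$ are the indicial exponents. The odd part of $V$ is $O(t^{2m+1})$ and maps $\cQ_\xi$ into $t^m\C\{t\}$. Therefore $H\cQ_\xi\subset\cQ_\xi$.

Let $\cX$ be the vector space of operators $X$ with rational coefficients that satisfy the following conditions, where $(a,b)$ is the symbol relative to $H_0$:
\begin{enumerate}
\item[(a)] $a$ and $b$ have no finite poles other than the points $\xi$ and, in case II, $a$ is even and $b$ is odd in $x$;
\item[(b)] for each $\xi$, $X$ maps functions holomorphic at $\xi$ into $\cQ_\xi$;
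\item[(c)] $a^{(j)}=O(x^{\mu-2j})$ and $b^{(j)}=O(x^{\mu-2j-1})$ at infinity.
\end{enumerate}
Multiplication by $q$ belongs to $\cX$, so $\cX\neq0$. By (b), the operator $qX$ preserves functions holomorphic at $\xi$, and its coefficients are therefore holomorphic there. So is its symbol, because $V_0$ is regular at $\xi$. By (a) and (c), the functions $qa^{(j)}$ and $qb^{(j)}$ are then polynomials of degree at most $2\mu-2j$. Hence $\cX$ is finite-dimensional.

The map $X\mapsto XH_0-HX$ preserves $\cX$. For (b), this follows from $H\cQ_\xi\subset\cQ_\xi$. For (c), it follows from (\ref{symbol}), with $V_0=O(x^2)$ and $U=O(x^{-2})$. For (a), the only term of (\ref{symbol}) that needs checking is $2g(xb'-b)/x^3$ in case II, and it is regular at the origin because $b$ is odd and regular there.

This map has an eigenvector $\cA\in\cX$, which satisfies $H\cA=\cA(H_0+\lambda)$ for some constant $\lambda$. Absorbing $\lambda$ in $V_0$, we arrive at the following result.

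\begin{proposition}\label{reduction}
If $V$ is rational and of type $\Delta$, then $H$ is a rational partner of $-\partial^2+V_0$, where
\begin{align}
  V_0&=\omega^2(x-x_0)^2+\frac{g}{(x-x_0)^2}+\kappa,\quad\omega\neq0, &&\text{if }\Delta\neq0, \label{confining}\\
  V_0&=\frac{g}{(x-x_0)^2}+\kappa\quad\text{or}\quad V_0=\lambda x+\kappa, &&\text{if }\Delta=0. \label{flat}
\end{align}
In (\ref{confining}), the sign of $\omega$ can be chosen so that $\Delta=2k\omega$ with $k$ a positive integer, and $g$ can be taken to be zero in case I.
\end{proposition}

\subsection{Formal spectrum and Wronskian form}

An affine change brings (\ref{confining}) to $x_0=0$ and $\omega=1$. It remains to describe the rational partners of the oscillators $H_{\alpha,\kappa}$.

A multiset $\cS\subset\C$ will be called \emph{admissible} if it is the union, counted with multiplicity, of two sets $\cS_+$ and $\cS_-$, each of which lies in some progression $e+4\Z$ and differs from $e+4\N$ by finitely many points. We identify $\cS$ with its multiplicity function $\cS(E)\in\{0,1,2\}$ and put
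\[
  \bar\cS(E)=\lim_{j\to+\infty}\cS(E+4j),
\]
which is the multiplicity function of the two full progressions. We write $\cS'\sim\cS$ if the two functions differ at only finitely many points. For admissible multisets, this is the same as $\bar\cS'=\bar\cS$. If $\cS$ is admissible, an integer-valued function $\cS'\sim\cS$ is admissible exactly when $0\leq\cS'\leq\bar\cS$. To the oscillator we attach
\[
  \cS_{\alpha,\kappa}=(e_++4\N)\uplus(e_-+4\N).
\]

The next lemma counts the levels deleted or added by an arbitrary intertwiner. Its proof is given in appendix B.

\begin{lemma}\label{divisor}
To each pair $H,\tilde H$ of rational partners of a radial oscillator $H_{\alpha,\kappa}$, one can attach a finitely supported function $D_{H,\tilde H}:\C\to\Z$, depending only on the pair, with the following properties.
\begin{enumerate}
\item[(i)] $D_{H_1,H_3}=D_{H_1,H_2}+D_{H_2,H_3}$.
\item[(ii)] There is a monic operator $\cA$ with rational coefficients such that the solutions of $XH=\tilde HX$ are exactly the operators $X=\cA P(H)$, with $P$ a polynomial. It satisfies
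\[
  \cA^\dagger\cA=\prod_E(H-E)^{|D_{H,\tilde H}(E)|}.
\]
In particular, $D_{H,\tilde H}=0$ implies $\tilde H=H$.
\item[(iii)] Let $\tilde H$ be obtained by (\ref{crum}) from seeds with distinct energies, each of the form $e^{\mp x^2/2}x^s$ times a polynomial. Then $D_{H,\tilde H}$ equals $\pm1$ at the energy of each seed, and vanishes elsewhere.
\item[(iv)] If $H=H_{\alpha,\kappa}$, then $0\leq\cS_{\alpha,\kappa}-D_{H,\tilde H}\leq\bar\cS_{\alpha,\kappa}$.
\end{enumerate}
\end{lemma}

Fix an oscillator $H_0$, with multiset $\cS_0$. We define the \emph{formal spectrum} of a rational partner $H$ as $\cS=\cS_0-D_{H_0,H}$. It is admissible by (iv), and it determines $H$ by (i) and (ii).

The seed $\phi_0^-$ carries the oscillator with labels $(e_+,e_-)$ to the one with labels $(e_++4,e_-)$, and $\alpha\to-\alpha$ exchanges the two labels. By (i) and (iii), every oscillator with $\cS_{\alpha,\kappa}\sim\cS_0$ is therefore a partner of $H_0$, with formal spectrum $\cS_{\alpha,\kappa}$.

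Now let $\cS=\cS_+\uplus\cS_-$ be any admissible multiset with $\cS\sim\cS_0$. If $\cS_+$ and $\cS_-$ lie in the same progression, we replace them by their union and their intersection, so that $\cS_-\subset\cS_+$. Choose $e_\pm$ such that $\cS_+\subset e_++4\N$ and $e_-+4\N\subset\cS_-$. There are then finite sets $I,J\subset\N$ for which
\begin{equation}
  \cS_+=e_++4(\N\setminus I),\qquad \cS_-=(e_-+4\N)\cup(e_--4-4J). \label{spectrum}
\end{equation}
The energies of the corresponding seeds (\ref{seeds}) are distinct: either they lie in different progressions, or those indexed by $J$ belong to $\cS_+$ while those indexed by $I$ do not. By (iii), the potential (\ref{family}) has formal spectrum $\cS$. Hence every partner of $H_0$ has the form (\ref{family}). No confluent limit is needed, even for integer $\alpha$.

Since every admissible $\cS'\sim\cS_0$ occurs, including some that omit any given point, we have $\cS(E)=\max_{\tilde H}D_{H,\tilde H}(E)$. The formal spectrum thus does not depend on the choice of $H_0$, and we may write $H=H_\cS$. The above discussion also shows that
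\begin{equation}
  H_\cS,\,H_{\cS'}\text{ are rational partners}\iff\cS\sim\cS',\quad\text{and then}\quad D_{H_\cS,H_{\cS'}}=\cS-\cS'. \label{partners}
\end{equation}
A closely related description of Laguerre Wronskians, through the zeros of a Stokes multiplier, is given in \cite{mr}.

Together with section 2, the results of this section prove our main statement.

\begin{theorem}\label{main}
A Hamiltonian with an algebraic potential has a ladder operator if and only if an affine change brings its potential to the form (\ref{family}). The potentials (\ref{family}) correspond bijectively, through (\ref{spectrum}), to the admissible multisets.
\end{theorem}

\section{Ladder operators and polynomial Heisenberg algebras}

\subsection{The complete set of ladder operators}

Suppose that $H_\cS$ has a ladder operator of step $\Delta$. By section 3.1, equation (\ref{master}) has a nonzero solution $b$ with rational coefficients. Setting
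\[
  2\Delta a=\Delta b'-b'''+4(V-E)b'+2V'b
\]
gives a rational solution of (\ref{system}). The step $\Delta$ therefore occurs if and only if $H_\cS$ and $H_\cS+\Delta$ are rational partners.

By (\ref{spectrum}), the formal spectrum of $H_\cS+\Delta$ is $E\mapsto\cS(E-\Delta)$. In view of (\ref{partners}), the condition is that translation by $\Delta$ should fix or exchange the classes of $e_+$ and $e_-$ modulo 4. Since $e_+-e_-=4\alpha$, lemma \ref{divisor}(ii) yields the following.

\begin{theorem}\label{allladders}
The possible steps for $H_\cS$ are the nonzero elements of $2\Z$ if $\alpha\in\frac12+\Z$, and the nonzero elements of $4\Z$ otherwise. The ladder operators of step $\Delta$ are the products $c_\Delta P(H_\cS)$, where $P$ is a nonzero polynomial and $c_\Delta$ is a monic operator with rational coefficients such that
\begin{equation}
  c_\Delta^\dagger c_\Delta=Q_\Delta(H_\cS),\qquad Q_\Delta(z)=\prod_E(z-E)^{|\cS(E)-\cS(E-\Delta)|}. \label{Q}
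\end{equation}
Their minimal order is $\sum_E|\cS(E)-\cS(E-\Delta)|$.
\end{theorem}

The corresponding PHA is
\begin{equation}
\begin{gathered}
  {}[H_\cS,c_\Delta]=-\Delta c_\Delta,\qquad [H_\cS,c_\Delta^\dagger]=\Delta c_\Delta^\dagger,\\
  [c_\Delta,c_\Delta^\dagger]=Q_\Delta(H_\cS+\Delta)-Q_\Delta(H_\cS).
\end{gathered}
\end{equation}
For $\alpha\in\frac12+\Z$, the set $\cS$ lies in a single progression of step 2, its complement there is a Maya diagram, and the $c_\Delta$ are the operators of \cite{ggmm}.

\subsection{Nonsingular potentials on the line}

Let $V$ be algebraic, real and analytic on $\R$, with a ladder operator of real step. Then $V$ is rational and $\omega$ is real. Case II cannot occur, since the exceptional pole would lie at the vertex of the polynomial part of $V$, which is real. After a real affine change, $H$ is thus a partner of a harmonic oscillator.

For a suitable $\kappa$, its formal spectrum consists of $\kappa+1+2\N$ and of finitely many levels $\kappa-2m_i-1$, with $0<m_1<\cdots<m_r$. These are the energies of the seeds $e^{x^2/2}\mathcal H_{m_i}(x)$ of $H_{1/2,\kappa}$, where $\mathcal H_m(x)=(-{\rm i})^mH_m({\rm i}x)$ is a pseudo-Hermite polynomial. By lemma \ref{divisor}(iii),
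\begin{equation}
  V=x^2-2\bigl(\log\cW(\mathcal H_{m_1},\ldots,\mathcal H_{m_r})\bigr)''+\text{const}. \label{typeIII}
\end{equation}
The same formal spectrum, and hence the same potential, can be obtained by deleting levels from an oscillator with a lower ground state. The Krein--Adler theorem \cite{adler-ka,ggm14} states that such a potential has no real pole if and only if the number of missing levels between any two consecutive remaining ones is even. Here these numbers are $m_1$ and $m_{i+1}-m_i-1$.

\begin{corollary}
Up to real affine changes, the real algebraic potentials that are analytic on $\R$ and have a ladder operator of real step are exactly the type III extensions (\ref{typeIII}), with $r\geq0$ and with $m_1,m_2,m_3,\ldots$ alternately even and odd, starting with even.
\end{corollary}

The potentials of \cite{mq12} are the case $r=2$. With $\ell=m_2-m_1$ and the energy origin used there, $\cS=\{-\ell,\ell\}\cup(2m_1+\ell+2+2\N)$. For $\ell\leq m_1$, equation (\ref{Q}) gives
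\[
  Q_{2\ell}(z)=(z+\ell)(z-3\ell)\prod_{i=1}^\ell(z-2m_1-\ell-2i),
\]
which is the polynomial found in that paper. For $\ell>m_1$, the two factors $z-3\ell$ drop out. The operator of \cite{mq12} is then, up to sign, $c_{2\ell}(H_\cS-3\ell)$, and the minimal order is $\ell$ instead of $\ell+2$.

\section{Dressing chains and superintegrable systems}

\subsection{Algebraic solutions of periodic dressing chains}

The dressing chain of period $N$ and shift $\Delta\neq0$ is the system \cite{vs}
\begin{equation}
\begin{gathered}
  W_i^2+W_i'+E_i=W_{i+1}^2-W_{i+1}'+E_{i+1},\\
  W_{i+N}=W_i,\qquad E_{i+N}=E_i+\Delta.
\end{gathered} \label{chain}
\end{equation}
Up to normalization, the functions $W_i+W_{i+1}$ solve the $A_{N-1}$-Painlev\'e system, and the $W_i$ can be recovered rationally from them and from $x$. This is shown in \cite{ggm20} for odd $N$ and discussed in \cite{aglz} for even $N$.

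Put $A_i=\partial+W_i$ and $H_i=A_i^\dagger A_i+E_i$. Then $A_{i+N-1}\cdots A_i$ is a ladder operator of step $\Delta$ for $H_i$. If the $W_i$ are algebraic, all the potentials $V_i$ are therefore rational. So are the $W_i$, because they are algebraic primitives of the rational functions $\frac12(V_{i+1}-V_i)$.

After an affine change, we have $\Delta=2k>0$ and $H_i=H_{\cS_i}$. By (\ref{partners}) and lemma \ref{divisor}(ii),
\begin{equation}
  \cS_i-\cS_{i+1}=\sigma_i\delta_{E_i}\quad(0\leq i<N),\qquad \cS_N(E)=\cS_0(E-\Delta), \label{cycle}
\end{equation}
where $\sigma_i=\pm1$ and $\delta_{E_i}$ is the indicator function of $\{E_i\}$. Conversely, for any admissible multisets obeying (\ref{cycle}), the same lemma provides first-order intertwiners $\partial+W_i$, and these solve (\ref{chain}).

To write the solution explicitly, represent each $V_i$ in the form (\ref{family}), with its own parameters, and set
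\[
  \tau_i=e^{-\kappa x^2/4}\,x^{(\alpha^2-1/4)/2}\,\cW_{I,J},
\]
so that $V_i=x^2-2(\log\tau_i)''$. Then
\begin{equation}
  W_i=\Bigl(\log\frac{\tau_i}{\tau_{i+1}}\Bigr)'. \label{tau}
\end{equation}
Indeed, both sides have the same derivative. Neither has a constant term at infinity, since the right-hand side is odd and $W_i^2-W_i'=x^2+O(1)$.

We next find the parameters for which (\ref{cycle}) can be solved. The function $\bar\cS=\bar\cS_0$ has period $\Delta$. Summing (\ref{cycle}) over $i$ and over a class $C\in\C/\Delta\Z$ gives
\[
  \sum_{0\leq i<N,\ E_i\in C}\sigma_i=\bar\cS(C).
\]
The number of $E_i$ in $C$ thus exceeds $\bar\cS(C)$ by a nonnegative even integer. It is zero if $\bar\cS(C)=0$, because $0\le\cS_i\leq\bar\cS$.

These conditions are also sufficient. Suppose that they hold for a $\Delta$-periodic multiplicity function $\bar\cS$ of two full progressions. For each class $C$, split the indices with $E_i\in C$ into $\bar\cS(C)$ groups of odd size. To a group $G$, attach the set of those $E\in C$ for which $E-E_i\geq0$ holds for an odd number of $i\in G$. This set contains all points of $C$ far to the right and none far to the left. Switching the membership of $E_i$ successively for all $i\in G$ turns it into its translate by $\Delta$. We take the union of these sets, with multiplicity, as $\cS_0$. Performing the switches in the order $i=0,\ldots,N-1$ then gives a solution of (\ref{cycle}).

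Finally, $\bar\cS$ is encoded in the polynomial
\[
  F(z)=\prod_{C}\bigl(z-e^{2\pi{\rm i}C/\Delta}\bigr)^{\bar\cS(C)}.
\]
By theorem \ref{allladders}, the polynomials arising in this way are exactly
\begin{equation}
  F=z^k-\zeta\quad(k\text{ odd})\qquad\text{and}\qquad F=(z^l-\zeta_1)(z^l-\zeta_2)\quad(k=2l), \label{F}
\end{equation}
where $k\geq1$ and $\zeta,\zeta_1,\zeta_2$ are arbitrary nonzero constants. Since the ratios $E_i/\Delta$ are invariant under affine changes, we have proved the following.

\begin{theorem}\label{chains}
Every algebraic solution of (\ref{chain}) is rational. Up to an affine change, these solutions are exactly the functions (\ref{tau}) associated with the sequences (\ref{cycle}) of admissible multisets. Such a solution exists if and only if
\[
  \prod_{j=0}^{N-1}\bigl(z-e^{2\pi{\rm i}E_j/\Delta}\bigr)=F(z)R(z)^2,
\]
where $F$ has one of the forms (\ref{F}) and $R$ is a polynomial all of whose roots are roots of $F$.
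\end{theorem}

For even $N$, this establishes the conjecture of \cite{ggm20}. For $N=4$, the allowed polynomials are $(z^2-\zeta_1)(z^2-\zeta_2)$ and $(z-\zeta_1)^3(z-\zeta_2)$, in agreement with the two known classes of rational solutions of the Painlev\'e V equation \cite{klm,aglz}.

\subsection{Superintegrable systems with rational potentials}

Let $H_1=-\partial_x^2+V_1(x)$ and $H_2=-\partial_y^2+V_2(y)$ have rational potentials. We call $H_1+H_2$ \emph{superintegrable} if it commutes with a differential operator $X$ that does not commute with $H_1$. The order of $X$ is arbitrary and its coefficients need only be holomorphic in a bidisc.

Write $X=\sum f_{ij}(x,y)\partial_x^i\partial_y^j$. The coefficient of $\partial_x^i\partial_y^{j+1}$ in $[H_1+H_2,X]=0$ expresses $\partial_yf_{ij}+\partial_xf_{i-1,j+1}$ linearly in terms of the $f_{i'j'}$ with $i'+j'>i+j$ and their derivatives. The multipliers are constants or derivatives of $V_1$ or $V_2$. By induction, downwards in $i+j$ and upwards in $i$, each $f_{ij}$ is a finite sum of products of a function of $x$ and a function of $y$.

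We can therefore write $X=\sum_iX_iY_i$, where the $X_i$ are linearly independent operators in $x$ and the $Y_i$ are linearly independent operators in $y$. The relation $[X,H_1]=-[X,H_2]\neq0$ then forces
\begin{equation}
  [X_i,H_1]=\sum_j\Gamma_{ji}X_j,\qquad [Y_j,H_2]=-\sum_i\Gamma_{ji}Y_i,
\end{equation}
for some nonzero constant matrix $\Gamma$. If $\Gamma$ has an eigenvalue $\Delta\neq0$, then $H_1$ and $H_2$ have ladder operators of steps $\Delta$ and $-\Delta$. Otherwise $\Gamma$ is nilpotent and nonzero, and both potentials are of type 0 by (\ref{typezero}). Proposition \ref{reduction} now gives the necessity part of the following statement.

\begin{theorem}\label{super}
For rational $V_1$ and $V_2$, the Hamiltonian $H_1+H_2$ is superintegrable if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $H_1$ and $H_2$ are rational partners of Hamiltonians with potentials (\ref{confining}), whose frequencies have a rational ratio;
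\item[(ii)] $H_1$ and $H_2$ are rational partners of Hamiltonians with potentials (\ref{flat}).
\end{enumerate}
\end{theorem}

Sufficiency follows from known constructions (see, e.g., \cite{msw19}). In case (i), suitable powers of the ladder operators of section 2, or of their transposes, give ladder operators $c_1$ and $c_2$ with a common step, and we take $X=c_1c_2^\dagger$.

In case (ii), let $K_0=(x-x_0)\partial$ for the first potential in (\ref{flat}), and $K_0=\partial$ for the second one with $\lambda\neq0$. Then $[K_0,H_0]$ is a nonzero polynomial in $H_0$. The operator $K_i=\cA_iK_0\cA_i^\dagger$ therefore has a nonzero commutator $Z_i=[K_i,H_i]$, which commutes with $H_i$. We take $X=K_1Z_2-Z_1K_2$, for which $[X,H_1]=-[X,H_2]=Z_1Z_2\neq0$.

\section{Conclusion}

We have shown that the rational extensions of the radial oscillator, which include those of the harmonic oscillator, are the only algebraic potentials with a ladder operator. Each of them is determined by its formal spectrum, from which the possible steps, the minimal orders and the PHA can be read off. On the real line, the nonsingular ones are the multi-step versions of the potentials of \cite{mq12}. We have also obtained the algebraic solutions of the periodic dressing chains with nonzero shift, and the rational superintegrable potentials separating in Cartesian coordinates.

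In theorem \ref{main}, the word `algebraic' cannot be replaced by `elementary'. Indeed, applying Mielnik's construction \cite{mielnik} to the seed $x^{1/2}e^{-x^2/2}$ of $H_{0,0}$ gives
\[
  V=x^2-\frac1{4x^2}-2\bigl(\log(1+te^{-x^2})\bigr)'',
\]
which inherits a ladder operator and is not algebraic for $t\neq0$.

The condition $\Delta\neq0$ is also needed for rationality: for $V=x^{-2/3}-5/(36x^2)$, equation (\ref{master}) with $\Delta=0$ has the solution $b=x\epsilon+2x^{1/3}$. We have not classified the algebraic potentials of type 0. Doing so is what remains in order to extend theorem \ref{super} from rational to algebraic potentials.

\section*{Appendix A. Local analysis of the determining equation}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

This appendix contains the proof of lemma \ref{local}. Fix a point of $\Sigma$. After a translation, it lies over $x=0$ or $x=\infty$, and we expand $V$ and $b$ there in Puiseux series.

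We give $x^r\epsilon^i$ the weight $r+di$, where $d$ will be specified. The \emph{dominant part} of a series consists of its terms of lowest weight at $x=0$, or of highest weight at $x=\infty$. Since $b$ is polynomial in $\epsilon$, its dominant part $B$ is a finite sum, with at most one term for each power of $\epsilon$. It satisfies $\cM B=0$, where $\cM$ is the dominant part of $\cL_V$. In every case below, $\cM$ depends on $\epsilon$ only through the term $4\epsilon\partial^2$. This has a consequence that we use repeatedly:
\begin{enumerate}
\item[$(*)$] If $\cM$ annihilates a nonzero homogeneous finite sum, then the term of highest degree in $\epsilon$ of that sum has exponent 0 or 1 in $x$.
\end{enumerate}

\subsection*{A.1. Growth of the potential}

Suppose that $V\sim vx^d$, $v\ne0$, with $d<-2$ at the origin or $d>2$ at infinity. With this value of $d$ as the weight of $\epsilon$,
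\[
  \cM x^r=4\epsilon r(r-1)x^{r-2}-2v(2r+d)(r+d-1)x^{r+d-2}.
\]
Let $r_1$ and $r_2$ be the exponents of $x$ in the terms of $B$ of highest and lowest degree in $\epsilon$. Then $r_1\in\{0,1\}$, $r_2=r_1+jd$ with $j\in\N$, and $(2r_2+d)(r_2+d-1)=0$. Hence $d=-2r_1/(2j+1)$ or $d=(1-r_1)/(j+1)$, both of which contradict $|d|>2$.

At infinity, we therefore have $V=\omega^2x^2+o(x^2)$, possibly with $\omega=0$. From now on we take $d=2$ there, so that
\begin{equation}
  \cM x^r=4\epsilon r(r-1)x^{r-2}+\bigl(\Delta^2-4\omega^2(r+1)^2\bigr)x^r.
\end{equation}
By $(*)$, $B$ is a polynomial in $x$. If its degree is $k-1$, its leading term gives $\Delta^2=4k^2\omega^2$. This is the first assertion of (i).

At the origin, we have $V=g/x^2+o(x^{-2})$, possibly with $g=0$. From now on we take $d=-2$ there. Then $\cM=\partial\cB$, where
\begin{equation}
\begin{gathered}
  \cB=\partial^3+4\Bigl(\epsilon-\frac g{x^2}\Bigr)\partial+\frac{4g}{x^3}=-\cB^\dagger,\\
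  \cB x^r=\rho(r)x^{r-3}+4\epsilon rx^{r-1},\qquad \rho(r)=(r-1)\bigl(r(r-2)-4g\bigr).
\end{gathered}
\end{equation}
For $\epsilon=1$, a formal series $\sum_ry_rx^r$ is annihilated by $\cB$ if and only if
\begin{equation}
  \rho(r+2)\,y_{r+2}+4r\,y_r=0\qquad\text{for all }r. \label{rec}
\end{equation}

\subsection*{A.2. Fractional powers and the point at infinity}

At either point, $B$ has integer exponents by $(*)$. Suppose that $V$ contains non-integer powers, and let $vx^\gamma$ be the dominant one among them. Let $V^{\rm int}$ be the part of $V$ with integer exponents, and $b^{\rm fr}$ the part of $b$ with non-integer exponents. Equation (\ref{master}) gives
\[
  \cL_{V^{\rm int}}\,b^{\rm fr}=v\,(\cP_{x^\gamma}B)'+\cdots,
\]
where the omitted terms are less dominant than $x^{\gamma-2}B$. If $b^{\rm fr}\neq0$, its dominant part is not annihilated by $\cM$, again by $(*)$. Comparing weights, we obtain a finite sum $\tilde B$, possibly zero, with exponents in $\gamma+\Z$, such that
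\begin{equation}
  \cM\tilde B=v\,(\cP_{x^\gamma}B)'. \label{pert}
\end{equation}

We show that this is impossible at infinity when $\Delta\neq0$. Rescale so that $\omega=1$ and put $\epsilon=1$. Then $\frac14\cM=\partial\bigl((1-x^2)\partial-x\bigr)+k^2$. The nonzero polynomial $B$ therefore has a primitive $u$ satisfying
\[
  (1-x^2)u''-xu'+k^2u=0.
\]
By (\ref{pert}), the termwise primitive $\tilde u$ of $\tilde B$ satisfies
\[
  (1-x^2)\tilde u''-x\tilde u'+k^2\tilde u=v\bigl(x^\gamma u''+\tfrac12\gamma x^{\gamma-1}u'\bigr).
\]
No constant of integration appears, here or below, because all the exponents are non-integer. We multiply the two equations by $\tilde u'$ and $u'$, respectively, add them and integrate, which gives
\[
  (1-x^2)u'\tilde u'+k^2u\tilde u=\tfrac12vx^\gamma u'^2.
\]
In terms of $f=\tilde u/u'$, this reads
\begin{equation}
  (1-x^2)f'+xf=\tfrac12vx^\gamma. \label{firstorder}
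\end{equation}

The function $x^{-\gamma}f$ is rational. A pole of $f$ at $\xi\neq0,\pm1$ would give a pole of higher order on the left of (\ref{firstorder}). A pole of order $s$ at $\xi=\pm1$ would survive there, with its leading coefficient multiplied by $(2s+1)\xi$. Hence $f$ is a finite sum of powers $x^r$ with $r\notin\Z$. The left-hand side maps $x^r$ to $rx^{r-1}+(1-r)x^{r+1}$, so it either vanishes or contains at least two different powers. This contradiction completes the proof of (i).

\subsection*{A.3. Finite points where $b_0$ does not vanish}

Normalize $b_0(0)=1$. Then $b$ contains the term $\epsilon^n$, and the weight of $B$ is at most $-2n$. By $(*)$, this weight is $r-2i$ with $r\in\{0,1\}$ and $i\leq n$. So $B$ starts with $\epsilon^n$. For $\epsilon=1$, it becomes
\[
  \beta=1+\beta_1x^{-2}+\cdots+\beta_mx^{-2m},
\]
with $m\in\N$ and nonzero last coefficient. Since $\cB\beta$ is both constant and odd, it vanishes. Its lowest term gives $\rho(-2m)=0$, that is,
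\begin{equation}
  g=m(m+1),\qquad \rho(r)=(r-1)(r+2m)(r-2m-2). \label{rho}
\end{equation}

We need a few identities, valid for $\epsilon=1$. Let $y$ be a formal solution of $\cB y=0$ with exponents in $-\gamma+\Z$. It may be infinite in both directions, as it will only be multiplied by finite sums. Direct differentiation shows that $w=y\beta'-y'\beta$ also satisfies $\cB w=0$. With $\Res$ denoting the coefficient of $x^{-1}$, integration by parts gives
\begin{equation}
  \Res(y\,\cB\tilde B)=0,\qquad \Res(y\,\cP_{x^\gamma}\beta)=2\Res(x^\gamma w)=2w_{-\gamma-1}, \label{res}
\end{equation}
for any finite sum $\tilde B$ with exponents in $\gamma+\Z$. Moreover, the bilinear expression
\[
  \langle y,z\rangle=yz''+y''z-y'z'+4(1-g/x^2)yz
\]
satisfies
\begin{equation}
  \langle y,z\rangle'=y\,\cB z+z\,\cB y,\qquad \beta w'-\beta'w=y\langle\beta,\beta\rangle-\beta\langle y,\beta\rangle. \label{bilinear}
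\end{equation}

\emph{There are no fractional powers.} Otherwise, (\ref{pert}) integrates to $\cB\tilde B=v\cP_{x^\gamma}\beta$ with $\gamma\notin\Z$. By (\ref{rho}), neither coefficient of (\ref{rec}) vanishes for non-integer $r$. There is thus a nonzero two-sided solution $y$ with exponents in $-\gamma+2\Z$. Equation (\ref{res}) gives $w_{-\gamma-1}=0$, and (\ref{rec}) then gives $w=0$.

On the other hand, $\langle y,\beta\rangle$ is constant and has only non-integer exponents, so it vanishes. The constant $\langle\beta,\beta\rangle$ equals 4, as is seen by letting $x\to\infty$. The second relation in (\ref{bilinear}) now gives $y=0$, a contradiction. The point of $\Sigma$ is therefore unramified, and both $V$ and $b$ are Laurent series in $x$.

\emph{There are no odd powers below $x^{2m+1}$.} Let the superscripts ev and od denote even and odd parts. Suppose that the lowest term of $V^{\rm od}$ is $vx^\gamma$, with $-1\leq\gamma\leq2m-1$. The odd part of (\ref{master}) is
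\[
  \cL_{V^{\rm ev}}\,b^{\rm od}=(\cP_{V^{\rm od}}\,b^{\rm ev})'.
\]
Because $\rho(1)=0$, the operator $\cL_{V^{\rm ev}}$ maps odd power series to power series. The negative powers on the left therefore come only from the polar part of $b^{\rm od}$. Now $\cM$ maps negative powers to negative powers, and by $(*)$ it annihilates no nonzero homogeneous sum of them. Comparing weights as in section A.2 and then setting $\epsilon=1$, we get a Laurent polynomial $\tilde B$ for which $\cB\tilde B-v\cP_{x^\gamma}\beta$ is a polynomial.

Since $\rho(r)\neq0$ for odd $r\geq3$, equation (\ref{rec}) has an odd power series solution $y=x+\cdots$. Multiplying by it and using (\ref{res}), we find $w_{-\gamma-1}=0$. But $w$ starts with a nonzero multiple of $x^{-2m}$, and (\ref{rec}) shows successively that $w_{-2m},w_{-2m+2},\ldots,w_0$ are all nonzero. As $-\gamma-1$ is one of these indices, we have a contradiction. This proves (ii).

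\subsection*{A.4. The zero of $b_0$}

Let $V$ be rational and $b_0=x$. The bound on the order of the pole was obtained in section A.1. The weight of $B$ is at most $1-2n$, and $b$ does not contain the term $\epsilon^n$. By $(*)$, $B$ starts with $x\epsilon^n$. Since $\cM x=0$, we may apply $(*)$ to $B-x\epsilon^n$, which shows that $B=x\epsilon^n$.

Assume that $V$ is not even, and let $vx^\gamma$, $\gamma\geq-1$, be its lowest odd term. The even part of (\ref{master}) is
\begin{equation}
  \cL_{V^{\rm ev}}\,b^{\rm ev}=(\cP_{V^{\rm od}}\,b^{\rm od})'. \label{even}
\end{equation}
We shall pair this with a formal solution of the transposed homogeneous equation.

Look for $y=1+\sum_{j\geq1}\eta_j(x)\epsilon^{-j}$, with even Laurent series $\eta_j$, such that
\begin{equation}
  2yy''-y'^2+4(\epsilon-V^{\rm ev})y^2+\Delta^2u^2=4\epsilon, \label{quadratic}
\end{equation}
where $u$ is the odd primitive of $y$. This primitive exists because even series have no residue. Equation (\ref{quadratic}) expresses $8\eta_{j+1}$ in terms of the preceding coefficients, so it determines $y$. By induction, $\eta_j$ is even and has a pole of order at most $2j$. All the terms of $y$ thus have nonnegative weight.

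Differentiating (\ref{quadratic}) and dividing by $2y$, we obtain
\[
  y'''+4\epsilon y'-\cP_{V^{\rm ev}}\,y+\Delta^2u=0,\qquad\text{that is,}\qquad\cL_{V^{\rm ev}}^\dagger u=0.
\]
In particular, the part of $y$ of weight zero is annihilated by $\cB$. For $\epsilon=1$, it is a series $\sum_{r\leq0}y_rx^r$ that obeys (\ref{rec}), with $y_0=1$.

We now multiply (\ref{even}) by $u$ and take the residue. This gives
\[
  \Res\bigl(y\,\cP_{V^{\rm od}}\,b^{\rm od}\bigr)=0.
\]
The dominant part of $\cP_{V^{\rm od}}\,b^{\rm od}$ is $(4+2\gamma)vx^\gamma\epsilon^n$. The coefficient of $\epsilon^{n-(\gamma+1)/2}$ in the residue is therefore $(4+2\gamma)v\,y_{-\gamma-1}$, whence $y_{-\gamma-1}=0$. As $y_0=1$, recursion (\ref{rec}) forces $\rho(-2m)=0$ for some $m\in\N$ with $2m+2\leq\gamma+1$. This means that $g=m(m+1)$ and $\gamma\geq2m+1$, so the origin is apparent. This proves (iii).

\section*{Appendix B. Action of intertwiners on formal solutions}
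\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

Here we prove lemma \ref{divisor}. Let $V=x^2+\kappa+O(1/x)$ be rational. By (\ref{typezero}) and lemma \ref{local}(i), the only differential operators commuting with $H$ are the polynomials in $H$. The equation $H\psi=E\psi$ has unique formal solutions
\begin{equation}
  \Psi_\pm=e^{\pm x^2/2}\,x^{-\frac12\mp\frac12(E-\kappa)}\,\Phi_\pm(x,E),\qquad \Phi_\pm\in1+x^{-1}\C[E][[x^{-1}]].
\end{equation}
Any formal solution equal to $e^{\pm x^2/2}x^s$ times a Laurent series in $1/x$ is a multiple of $\Psi_\pm$.

\emph{Factorization.} Let $X$ be a rational intertwiner of positive order from $H$ to $\tilde H$, with symbol $(a,b)$ relative to $H$. Its kernel on a small disc is invariant under $H$, so it contains an eigenfunction $\phi$, of energy $E_0$ say. If the symbol vanishes at $E=E_0$, then $X$ is right divisible by $H-E_0$. Otherwise, the relation $a\phi+b\phi'=0$ shows that $W=-\phi'/\phi$ is rational. In that case $X=X_1(\partial+W)$, where $X_1$ is a rational intertwiner from $H+2W'$ to $\tilde H$. By induction, $X$ is a product of first-order steps (\ref{step}) and of a polynomial in $H$. A factorization of this kind also appears in \cite{gfgum}.

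In a first-order step, the equation $W^2-W'=V-E_0$ gives
\[
  W=\pm x+\frac{1\pm(\kappa-E_0)}{2x}+O(x^{-2}).
\]
The new potential is thus of the same form as $V$, with $\kappa$ replaced by $\kappa\pm2$. Comparing leading terms, we find that $A$ maps $\Psi_-$ and $\Psi_+$ to $p_-\tilde\Psi_-$ and $p_+\tilde\Psi_+$, where
\[
  (p_-,p_+)=\bigl(\tfrac12(E-E_0),\,2\bigr)\qquad\text{or}\qquad\bigl(-2,\,-\tfrac12(E-E_0)\bigr),
\]
according as $W\sim x$ or $W\sim-x$. For every nonzero rational intertwiner, there are consequently nonzero polynomials $p_\pm$ such that
\begin{equation}
  X\Psi_\pm=p_\pm(E)\tilde\Psi_\pm,\qquad X^\dagger X=p_-(H)\,p_+(H). \label{ppm}
\end{equation}

\emph{Proof of (i).} Let $D_X(E_0)$ be the order of $p_-/p_+$ at $E_0$. It is additive under composition and vanishes for polynomials in $H$. If $Y$ is another nonzero rational intertwiner from $H$ to $\tilde H$, then $X^\dagger Y$ and $X^\dagger X$ commute with $H$, so they are polynomials in $H$. Hence $D_Y=-D_{X^\dagger}=D_X$. This defines $D=D_{H,\tilde H}$ and proves (i).

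\emph{Proof of (ii).} If $p_-$ and $p_+$ both vanish at $E_0$, then $a\Psi_\pm+b\Psi_\pm'=0$ there for both signs. The two logarithmic derivatives are different, so the symbol vanishes at $E_0$ and $X$ is divisible by $H-E_0$. Removing such factors, we get $X=\cA P(H)$, where $\cA$ is monic and has coprime $p_\pm$.

The stated formula for $\cA^\dagger\cA$ follows from (\ref{ppm}). Thus $\cA$ has order $\sum_E|D(E)|$, and no nonzero rational intertwiner has lower order. The difference of two such operators $\cA$ must therefore vanish. Finally, let $X$ be an intertwiner with only locally defined coefficients. Then $\cA^\dagger X$ is a polynomial in $H$, and division by $\cA^\dagger$ shows that the coefficients of $X$ are rational.

\emph{Proof of (iii).} A seed containing the factor $e^{\mp x^2/2}$ is a multiple of $\Psi_\mp$ at its energy. It is annihilated by the operator (\ref{crum}), so $p_\mp$ vanishes at that energy. By (\ref{ppm}), the degree of $p_-p_+$ is the number of seeds. These zeros are therefore simple, and there are no others.

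\emph{Proof of (iv).} For $H=H_{\alpha,\kappa}$, the formal series are
\begin{equation}
\begin{aligned}
  \Phi_-&=\sum_{j\geq0}\frac{(-1)^j}{j!}\Bigl(\frac{e_+-E}4\Bigr)_j\Bigl(\frac{e_--E}4\Bigr)_jx^{-2j},\\
  \Phi_+&=\sum_{j\geq0}\frac1{j!}\Bigl(1+\frac{E-e_+}4\Bigr)_j\Bigl(1+\frac{E-e_-}4\Bigr)_jx^{-2j},
\end{aligned} \label{series}
\end{equation}
where $(z)_j=z(z+1)\cdots(z+j-1)$.

Suppose that $D(E_0)=s>0$, and let $(a,b)$ be the symbol of $\cA$. Then $a\Psi_-+b\Psi_-'$ vanishes modulo $(E-E_0)^s$. Moreover $b(x,E_0)\not\equiv0$, since otherwise $a(x,E_0)$ and $p_+(E_0)$ would vanish too. Modulo $(E-E_0)^s$, the series $\Phi_-'/\Phi_-=O(x^{-2})$ is therefore rational in $x$. On integrating and exponentiating, we see that the coefficients of $(E-E_0)^i$ in $\Phi_-$ converge for large $x$ whenever $i<s$.

On the other hand, for large $j$ the $j$th coefficient of $\Phi_-$ in (\ref{series}) vanishes at $E_0$ to order exactly $i_0=\cS_{\alpha,\kappa}(E_0)$. The ratio of consecutive coefficients grows like $j$, so the coefficient of $(E-E_0)^{i_0}$ in $\Phi_-$ is a divergent series. Hence $D(E_0)\leq\cS_{\alpha,\kappa}(E_0)$.

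For large $j$, the coefficients of $\Phi_+$ vanish at $E_0$ to order $\bar\cS_{\alpha,\kappa}(E_0)-\cS_{\alpha,\kappa}(E_0)$. The same argument bounds $-D(E_0)$ by this number, which completes the proof.

\end{document}
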